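\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\title{Weil index of flags, product formula, and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 11E81; Secondary 11R56, 14G20, 43A25}

\begin{abstract}
We attach a Weil index to flags on arithmetic schemes and prove its product formulas in every dimension and characteristic. For curves over non-archimedean local fields, for normal two-dimensional complete local rings with finite residue field, and for many of their analogues over higher local fields, we also prove the converse: the twisted product formulas are the only obstruction to finding a global quadratic form with finitely many given localizations. The adelic form of the converse is shown to fail in characteristic 2.
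\end{abstract}

\maketitle

\section{Introduction.}

A. Weil \cite{W} attached a number $\gamma(h)$ in the unit circle $\T$ to each non-degenerate quadratic character $h$ of a locally compact abelian (LCA) group. For a quadratic form $q$ over a global field he proved that $\prod_v\gamma_v(q)=1$, a formula which contains quadratic reciprocity. In the adelic theory of A. Parshin \cite{P} and A. Beilinson \cite{B}, places are replaced by flags of points $\xi=(x_0,\dots,x_n)$, and local fields by higher local fields, which are not locally compact. D. Liu and Y. Zhu \cite{LZ} extended the Weil index to two-dimensional local fields by means of a category LCA(2). They proved a product formula over the points of a curve over a local field, and another over the formal curves through a point of a normal arithmetic surface \cite[Theorems 5.2 and 5.4]{LZ}.

The present work first extends these formulas to all dimensions. Let $X$ be any scheme of finite type over $\Z$, over a local field, or over a complete noetherian local ring with finite residue field. For a quadratic form $q$ at $x_0$ with values in the residual complex of $X$, we define a Weil index $\gamma_\xi(q)$. We prove (Theorem \ref{product}) that
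\[
\prod_{x_i}\gamma_{(x_0,\dots,x_i,\dots,x_n)}(q)=1\qquad(0<i<n),
\]
the other points being fixed. For proper $X$ there is a similar formula with $i=n$, which has an archimedean factor on horizontal curves over $\Z$. No assumption is made on the singularities of $X$ or on the prime $2$.

Our main result is a converse. Let $k=k_n,\dots,k_0$ be an $n$-local field. Let $Y$ be a regular proper curve over $k$, or the punctured spectrum of a normal two-dimensional complete local ring with residue field $k$, and let $F$ be its function field. The two settings of \cite{LZ} are the first with $n=1$ and the second with $n=0$. The product formula applies to $b\otimes q$ for every symmetric bilinear form $b$ over $F$, and we show that the localizations of $q$ satisfy no other relation. Namely, let $S$ be a sufficiently large finite set of closed points of $Y$ and let $q_v$, $v\in S$, be quadratic forms over the completions $F_v$. \emph{The $q_v$ are Witt equivalent to the localizations of one form over $F$, unramified outside $S$, if and only if}
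\[
\prod_{v\in S}\gamma_v(b\otimes q_v)=1\quad\text{\emph{for every $b$ unramified outside $S$}}
\]
(Theorem \ref{converse}). We prove this in all the non-archimedean cases of \cite{LZ}, including characteristic $2$ and residue characteristic $2$. We also prove it for every $n$ if $\chr F=2$ or $\chr k_1\ne2$. The remaining case, where $n\geq1$, $\chr F=0$ and $\chr k_1=2$, is not settled here. If $\chr k_1\neq 2$ the forms can even be prescribed at all places at once (Theorem \ref{adelic}). This stronger statement is false for elliptic curves over $\mathbb F_2((t))$ (Proposition \ref{counter}).

The lattice method used for the product formulas is classical, see \cite{GHKS,MH,Pa}. When $2$ is invertible on $X$, these formulas can also be deduced from the Gersten--Witt complex \cite{BW,G,JX}, so the point of our treatment is that it includes the prime $2$. For number fields, reciprocity laws on Witt groups and their converse were studied by Knebusch and Scharlau \cite{KS}. For the projective line there is the exact sequence of Milnor and Scharlau, extended to characteristic $2$ in \cite{AJ}. For general curves, a reciprocity sequence for the top power of the fundamental ideal is given in \cite{DD}, and there are Poitou--Tate sequences for Galois cohomology \cite{HSS,I1,I2}. We know of no earlier converse for the whole Witt group in the present generality. When $\chr F\ne2$, our proof combines the Milnor conjecture with known \'etale duality theorems, and borrows a limit argument from \cite{HSS}. When $\chr F=2$, it starts from Kato's presentation of the Witt groups \cite{K1}, which we show to be self-dual for the Weil index.

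The paper is arranged as follows. Section \ref{s2} collects the background and defines boundary maps for quadratic modules. Section \ref{s3} introduces the Weil index of a flag and proves the product formulas. Section \ref{s4} states the converse and proves it when $\chr F\ne2$. Section \ref{s5} treats characteristic $2$, where the index is computed explicitly, and ends with the counterexample.

\section{Quadratic modules}\label{s2}

\subsection{Reminder of Weil index}

Let $h$ be a non-degenerate quadratic character of an LCA group $G$ with $h(-x)=h(x)$. Its Weil index is multiplicative in orthogonal sums. If $G$ is finite, then $\gamma(h)=|G|^{-1/2}\sum_xh(x)$. If $h=e^{2\pi iq}$ for a real quadratic form of signature $\sigma$, then $\gamma(h)=e^{2\pi i\sigma/8}$. If $N$ is a closed subgroup with $h(N)=1$, then
\begin{equation}\label{red}
\gamma(h)=\gamma(h\text{ on }N^\perp/N)
\end{equation}
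by \cite[Proposition 2.6]{LZ}. Over a non-archimedean local field, the norm form of the quaternion division algebra has index $-1$ for every non-trivial additive character \cite[Proposition 4]{W}.

\subsection{Reminder of residual complexes}

We follow \cite[Chapters V--VII]{H} and \cite{C}. All schemes are noetherian. We write $x\succ y$ if $y$ is an immediate specialization of $x$. A residual complex on $X$ has the form $K=\bigoplus_xK(x)$, where $K(x)$ is an injective hull of the residue field $\kappa(x)$ over $\cO_x$, placed in some degree $-d(x)$. Its differential has $\cO_y$-linear components $\delta_{xy}:K(x)\to K(y)$ for $x\succ y$, almost all of which vanish on a given element. For coherent $\cF$ the complex $\mathcal Hom(\cF,K)$ has coherent cohomology. \emph{Local duality} implies that, for a Cohen--Macaulay module $P$ over a local ring, $\Hom(P,K)$ is exact except at its left end.

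Let $f:X\to B$ be of finite type. A residual complex on $B$ induces one on $X$, with $d(x)=d(f(x))+\operatorname{tr.deg}\kappa(x)/\kappa(f(x))$. If $x$ is closed in its fibre, there is a trace $\Tr_x:K(x)\to K(f(x))$. It identifies $\Hom_{\cO_x}(M,K(x))$ with $\Hom_{\cO_{f(x)}}(M,K(f(x)))$ for $M$ of finite length. Put $\Tr_x=0$ for the other points. If $f$ is proper, then $\Tr$ is a morphism of complexes and induces Grothendieck duality.

We shall meet the following two situations.
\begin{itemize}
\item[(a)] $X=\Spec\cO_z$, the closure $\bar x$ of a point $x$ has dimension $2$, $\cF$ is Cohen--Macaulay with support $\bar x$, and $\tau_y=\delta_{yz}$.
\item[(b)] $X$ is proper over $\Spec\cO_z$, $\bar x$ is a curve in the closed fibre, $\cF$ is coherent with support $\bar x$, and $\tau_y=\Tr_y$.
\end{itemize}
In both, $y$ runs over the points with $x\succ y$. We have $\sum_y\tau_y\delta_{xy}=0$, and local or Grothendieck duality gives an exact sequence
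\begin{equation}\label{dual}
\Hom(\cF_x,K(x))\to\bigoplus_y\Hom(\cF_y,K(y))\xrightarrow{\ \sum\tau_y\ }\Hom(\Gamma(\cF),K(z))\to0.
\end{equation}

\subsection{Witt groups and boundary maps}

A \emph{quadratic module} at $x$ is an $\cO_x$-module $M$ of finite length with a map $q:M\to K(x)$. We require that $q(am)=a^2q(m)$, and that $(m,m')=q(m+m')-q(m)-q(m')$ is a perfect bilinear pairing. A submodule $N$ is \emph{isotropic} if $q(N)=0$, and then $N^\perp/N$ is a quadratic module. Let $Q(x)$ be the abelian group generated by isometry classes, with the relations
\[
[M\oplus M']=[M]+[M'],\qquad[M]=[N^\perp/N].
\]
If $\cO_x$ is a field, a generator of $K(x)$ identifies $Q(x)$ with the Witt group $W_q(\cO_x)$ of non-degenerate quadratic forms. If $2\in\cO_x^\times$, a generator of the socle of $K(x)$ gives the d\'evissage isomorphism $W_q(\kappa(x))\cong Q(x)$ \cite{QSS,G}. In general we have to keep all modules of finite length.

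Let $x_1,\dots,x_r\succ y$ be distinct points and $M=\bigoplus M_i$, with $M_i$ of finite length over $\cO_{x_i}$. A \emph{lattice} is a finitely generated $\cO_y$-submodule $L\subset M$ with $L_{x_i}=M_i$ for all $i$. A nonzero lattice is Cohen--Macaulay of dimension one. By local duality the map
\begin{equation}\label{onto}
\bigoplus_i\Hom(M_i,K(x_i))\longrightarrow\Hom_{\cO_y}(L,K(y))
\end{equation}
is onto, and its kernel is a lattice. Now let each $(M_i,q_i)$ be a quadratic module, and give $M$ the $K(y)$-valued form $\tilde q=\sum\delta_{x_iy}q_i$. For $\cO_y$-submodules, ``orthogonal'' and ``isotropic'' refer to $\tilde q$.

\begin{lemma}\label{lat}
Let $L$ be a lattice.

(1) $L^\perp$ is a lattice, $M/L^\perp\cong\Hom(L,K(y))$, and $L^{\perp\perp}=L$.

(2) If $N=\bigoplus N_i$ with $\cO_{x_i}$-submodules $N_i\subset M_i$, and $N^\perp=\bigoplus N_i^\perp$, then $(L\cap N)^\perp=L^\perp+N^\perp$.
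\end{lemma}

\begin{proof}
The first two assertions restate (\ref{onto}). They give $L^\perp/L'^\perp\cong\Hom(L'/L,K(y))$ for every lattice $L'\supset L$. Taking $L'=L^{\perp\perp}$ proves the third. An element $m\in(L\cap N)^\perp$ defines a homomorphism from the lattice $L/(L\cap N)$ of $M/N$ to $K(y)$. By (\ref{onto}) for $M/N$, some $n\in N^\perp$ defines the same homomorphism, and $m-n\in L^\perp$. The other inclusion in (2) is clear.
\end{proof}

\begin{prop}\label{bdry}
Every lattice contains an isotropic lattice $L$. The class of $(L^\perp/L,\tilde q)$ in $Q(y)$ depends only on the classes $[M_i]\in Q(x_i)$, and it is additive.
\end{prop}

\begin{proof}
The values of $\tilde q$ and its polar form on a finite set of generators are killed by a power of $\fm_y$. Multiplying the lattice by an element of this power which is a unit at every $x_i$ makes it isotropic. The module $L^\perp/L$ is non-degenerate by Lemma \ref{lat}. If $L'\subset L$ is another lattice, then $L^\perp/L$ is the reduction of $L'^\perp/L'$ by the isotropic submodule $L/L'$. Since two lattices meet in a lattice, the class is independent of $L$, and hence additive.

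Let $N=\bigoplus N_i$ with $N_i$ isotropic. Then $L_1=L+(L^\perp\cap N)$ is an isotropic lattice of $M$, and the image $L_2$ of $L\cap N^\perp$ is an isotropic lattice of $N^\perp/N$. By Lemma \ref{lat}, $L_1^\perp=L+(L^\perp\cap N^\perp)$ and $L_2^\perp$ is the image of $L^\perp\cap N^\perp$. Thus both $L_1^\perp/L_1$ and $L_2^\perp/L_2$ are isometric to
\[
(L^\perp\cap N^\perp)\big/\big((L\cap N^\perp)+(L^\perp\cap N)\big).\qedhere
\]
\end{proof}

We obtain homomorphisms $\partial_{xy}:Q(x)\to Q(y)$ for $x\succ y$. For a discrete valuation ring containing $\frac12$, this is a second residue homomorphism. For $f:X\to B$ as above, we define $f_*:Q(x)\to Q(f(x))$ by $(M,q)\mapsto(M,\Tr_xq)$ if $x$ is closed in its fibre, and by zero otherwise.

\begin{lemma}\label{coh}
Let $M$ be a quadratic module at $x$, regarded as a constant sheaf on $\bar x$. There is a coherent subsheaf $\cL\subset M$ with $\cL_x=M$ whose stalks $L_y$ are isotropic for all $y\prec x$. The sections lying in every $L_y^\perp$ form a coherent sheaf $\cL^\perp$ with stalks $L_y^\perp$. In particular $\partial_{xy}M=0$ for almost all $y$.
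\end{lemma}

\begin{proof}
Take any coherent $\cL$ with $\cL_x=M$. Testing on finitely many local generators shows that $L_y$ is isotropic for almost all $y$. At the other $y$ choose isotropic lattices $L_y'\subset L_y$, and replace $\cL$ by the kernel of $\cL\to\bigoplus L_y/L_y'$. The sheaf $\cL^\perp$ is the leftmost cohomology sheaf of $\mathcal Hom(\cL,K)$, so it is coherent with the stated stalks. Finally $\cL^\perp/\cL$ vanishes at $x$.
\end{proof}

\section{Product formula for Weil index of flags}\label{s3}

\subsection{Two residue theorems}

\begin{lemma}\label{lagr}
In situation (a) or (b), let $M$ be a quadratic module at $x$ and $\cL$ as in Lemma \ref{coh}. Give $M'=\bigoplus_yL_y^\perp/L_y$ the form $\sum\tau_y\delta_{xy}q$. Then the image $N$ of $\Gamma(\cL^\perp)$ in $M'$ is isotropic, and $N^\perp=N$.
\end{lemma}

\begin{proof}
Isotropy follows from $\sum\tau_y\delta_{xy}=0$. Put $\Gamma=\Gamma(\cL^\perp)$ and assume $M\ne0$. In situation (a) the module $\Gamma$ is Cohen--Macaulay. Indeed $H^i_{\fm_z}(M)=0$ for all $i$, and $M/\Gamma$ embeds in $\bigoplus_y\Hom(L_y,K(y))$, which has no $\fm_z$-torsion. Hence $H^0_{\fm_z}(\Gamma)=H^1_{\fm_z}(\Gamma)=0$.

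So in both situations (\ref{dual}) applies to $\cL^\perp$. By Lemma \ref{lat} it reads
\[
M\to\bigoplus_yM/L_y\to\Hom(\Gamma,K(z)).
\]
An element of $N^\perp\subset M'$ is killed by the second map, so it is the image of some $m\in M$. This $m$ lies in every $L_y^\perp$, that is, $m\in\Gamma$.
\end{proof}

\begin{theorem}\label{residue}
Let $X$ be a noetherian scheme with a residual complex.

(1) For all $x,z$ we have $\sum_{x\succ y\succ z}\partial_{yz}\partial_{xy}=0$.

(2) If $f:X\to B$ is proper and the residual complex is induced from $B$, then $f_*\partial=\partial f_*$ on $\bigoplus_xQ(x)$, where $\partial=\sum\partial_{xy}$.
\end{theorem}

\begin{proof}
(1) Localize at $z$. In Lemma \ref{lagr}, $N$ is an isotropic lattice of $M'$, so the sum applied to $M$ is $[N^\perp/N]=0$.

(2) Let $M$ be a quadratic module at $x$, $s=f(x)$ and $e=\operatorname{tr.deg}\kappa(x)/\kappa(s)$. A point $y\prec x$ is closed in its fibre exactly when $d(f(y))=d(s)+e-1$. If $e\ge2$ there is no such point, and both sides vanish. If $e=1$, these points lie over $s$. After localizing at $s$ we are in situation (b), and $f_*\partial M=[M']=0$ by Lemma \ref{lagr}.

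If $e=0$, these points lie over immediate specializations $s'$ of $s$. Localize $B$ at one $s'$. The formula for $d$ shows that $\bar x$ is quasi-finite, hence finite, over $B$. Take $\cL$ as in Lemma \ref{coh}. Since $\delta_{ss'}\Tr_x=\sum_y\Tr_y\delta_{xy}$, the module $\Gamma(\cL)$ is an isotropic $\cO_{s'}$-lattice of $f_*M$. Its orthogonal is $\Gamma(\cL^\perp)$, by the Chinese remainder theorem and the duality property of each $\Tr_y$. The quotient is $\bigoplus_yL_y^\perp/L_y$, which represents $f_*\partial M$.
\end{proof}

\subsection{Weil index of a flag}\label{flag}

Let $B=\Spec\Lambda$, with a residual complex and a character $\psi$ of $K(s)$ for each closed point $s$, in one of the following cases:
\begin{itemize}
\item $\Lambda=\Z$, $K=(\mathbb Q\to\mathbb Q/\Z)$, and $\psi(a)=e^{2\pi ia}$;
\item $\Lambda$ is a local field, $K=\Lambda$, and $\psi$ is a non-trivial continuous character;
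\item $\Lambda$ is a complete noetherian local ring with finite residue field, and $\psi$ is non-trivial on the socle.
\end{itemize}
A quadratic module $(M,q)$ at $s$ is then an LCA group, and $\psi\circ q$ is non-degenerate. By (\ref{red}) its Weil index defines a homomorphism $\gamma:Q(s)\to\T$.

Let $f:X\to B$ be of finite type. A \emph{flag} is a chain $\xi=(x_0\succ\dots\succ x_n)$ such that $x_n$ is closed in $X$ and $f(x_n)$ is closed in $B$.

\begin{defn}{\rm The {\bf Weil index} of $q\in Q(x_0)$ along $\xi$ is
\[
\gamma_\xi(q)=\gamma\big(f_*\,\partial_{x_{n-1}x_n}\cdots\partial_{x_0x_1}q\big).
\]}
\end{defn}

\begin{theorem}\label{product}
Let $q\in Q(x_0)$ and $0<i\le n$. Let $\xi$ run over the flags obtained from a given one by varying $x_i$. Then $\gamma_\xi(q)=1$ for almost all $\xi$, and the following hold.

(1) If $i<n$, then $\prod_\xi\gamma_\xi(q)=1$.

(2) If $i=n$, $f$ is proper and $f(x_{n-1})$ is closed, then $\prod_\xi\gamma_\xi(q)=1$.

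(3) If $i=n$, $f$ is proper, $\Lambda=\Z$ and $f(x_{n-1})$ is the generic point, then
\[
\gamma_\infty(q)\prod_\xi\gamma_\xi(q)=1.
\]
Here $\gamma_\infty(q)=e^{-2\pi i\sigma/8}$, where $\sigma$ is the signature of the rational quadratic space $V=f_*\partial_{x_{n-2}x_{n-1}}\cdots\partial_{x_0x_1}q$.
\end{theorem}

\begin{proof}
Finiteness is Lemma \ref{coh}. Parts (1) and (2) follow from the two parts of Theorem \ref{residue}. In (3), Theorem \ref{residue}(2) turns the product into $\prod_p\gamma(\partial_pV)$. This is the Gauss sum of $L^\perp/L$, for a $\Z$-lattice $L\subset V$ on which the form is integral. By (\ref{red}) applied to $L\subset V\otimes\mathbb R$, it equals $e^{2\pi i\sigma/8}$.
\end{proof}

Let us compare this with \cite{LZ}. On a curve, or on the completed local ring of an arithmetic surface, $K(x_0)$ is a line of differential forms, and the trace is given by residues (see \cite{H,Mo}). A form $q$ and a differential $\omega$ give a quadratic module $(M,q\omega)$. The completion of $M$ at $x_1$ is the LCA(2) group considered in \cite{LZ}. If $L$ is an isotropic lattice, the completion of $L^\perp$ is a subgroup $U$ as in \cite[Definition 4.6]{LZ}, and the associated LCA group $\bar U$ is $L^\perp/L$. For a curve, its index is $\gamma_\xi$ by definition. For a surface the same holds by (\ref{red}), applied to a compact open isotropic lattice of $\bar U$. Hence the two product formulas of \cite{LZ} are case (2) with $n=1$, and case (1) with $n=2$ and $X=B$.

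\section{Converse of product formula}\label{s4}

\subsection{Statement of the results}\label{setup}

Let $k=k_n$ be an $n$-local field, $n\ge0$. Thus $k_0$ is finite, and $k_i$ is a complete discrete valuation field with residue field $k_{i-1}$. We consider two settings.
\begin{itemize}
\item[(C)] $Y$ is a regular integral curve, proper over $k$.
\item[(L)] $Y=\Spec A\setminus\{\fm\}$, where $(A,\fm)$ is a normal complete noetherian local domain of dimension $2$ with residue field $k$.
\end{itemize}
Let $\eta$ be the generic point of $Y$ and $F=\kappa(\eta)$. For a closed point $v\in Y$, from now on $\cO_v$ denotes the \emph{completed} local ring and $F_v$ its fraction field. We assume that one of the following holds.
\begin{itemize}
\item[(I)] $\chr k_1\ne2$; for $n=0$ this is to mean $\chr k\ne2$.
\item[(II)] $\chr F=2$.
\item[(III)] We are in (L), $k$ is finite of characteristic $2$, and $\chr F=0$.
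\end{itemize}
These cases exhaust (C) for $n\le1$ and (L) for $n=0$.

We first define $\gamma_k:W_q(k)\to\T$. For $n=0$ it is a Gauss sum. In case (I) with $n\geq 1$, it is a chain of second residues down to $k_1$, followed by the Weil index. In case (II), write $k=k_0((t_1))\cdots((t_n))$. The boundary map for the residual complex $k_i\to k_i/k_{i-1}[[t_i]]$, followed by the coefficient of $t_i^{-1}$, gives $W_q(k_i)\to W_q(k_{i-1})$. We compose these maps and take the Gauss sum for $\psi_0=(-1)^{\Tr_{k_0/\mathbb F_2}}$.

In (L) we also need $\gamma_\fm:Q(\fm)\to\T$. In case (I) it is $\gamma_k$, through d\'evissage. In case (II), choose a coefficient field $k\subset A$ and a $k$-linear map $\tau:K(\fm)\to k$ which is nonzero on the socle, and put $\gamma_\fm(M,q)=\gamma_k(M,\tau q)$. In case (III) it is the Gauss sum of Section \ref{flag}.

Fix a nonzero $\omega\in K(\eta)$, and use it to identify $K(\eta)$ with $F$. It is a rational section of the line bundle $\omega_Y=\ker(K(\eta)\to\bigoplus_vK(v))$. Completion changes neither $K(v)$ nor the quotients $L^\perp/L$, so $\partial_{\eta v}$ extends to $W_q(F_v)$. Define $\gamma_v:W_q(F_v)\to\T$ as $\gamma_k\circ f_*\circ\partial_{\eta v}$ in (C), where $f:Y\to\Spec k$, and as $\gamma_\fm\circ\partial_{v\fm}\circ\partial_{\eta v}$ in (L). Theorem \ref{residue} gives
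\begin{equation}\label{pf}
\prod_v\gamma_v(q)=1,\qquad q\in W_q(F).
\end{equation}

Let $W$ denote the Witt ring of symmetric bilinear forms, which acts on $W_q$ by tensor product. A class in $W(F_v)$ or $W_q(F_v)$ is \emph{unramified} if it comes from a non-degenerate form over $\cO_v$. Let $S$ be a nonempty finite set of closed points containing the zeros and poles of $\omega$, and in case (III) all $v$ with $\chr\kappa(v)=2$. Put $U=Y\setminus S$. For $v\in U$, the index $\gamma_v$ is trivial on unramified classes. Let $W(U)\subset W(F)$ and $W_q(U)\subset W_q(F)$ consist of the classes unramified at every $v\in U$.

\begin{theorem}\label{converse}
Assume (I), (II) or (III). A family $(q_v)\in\prod_{v\in S}W_q(F_v)$ lies in the image of $W_q(U)$ if and only if
\[
\prod_{v\in S}\gamma_v(bq_v)=1\quad\text{for all }b\in W(U).
\]
\end{theorem}

\begin{theorem}\label{adelic}
Assume (I). Let $q_v\in W_q(F_v)$ be given for all closed points $v$, and be unramified for almost all $v$. Then $(q_v)$ lies in the image of $W_q(F)$ if and only if $\prod_v\gamma_v(bq_v)=1$ for all $b\in W(F)$.
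\end{theorem}

In both theorems necessity follows from (\ref{pf}). There is no such converse for archimedean $k$. On $\mathbb P^1$ with $S=\{0,\infty\}$, the families $(\langle1\rangle,0)$ over $\mathbb C$ and $(8\langle1\rangle,0)$ over $\mathbb R$ satisfy the condition, but are excluded by rank and by signature respectively.

\subsection{Reminder of Galois cohomology}

In the rest of this section we assume (I) or (III), and identify $W_q$ with $W$. Cohomology has coefficients in $\Z/2$, and $I$ denotes the fundamental ideal. We use the following known results.

For a field $E$ of characteristic not $2$ there are multiplicative isomorphisms $e_m:I^m(E)/I^{m+1}(E)\to H^m(E)$, and $\bigcap I^m(E)=0$. They carry second residues to residues, and transfers to corestrictions \cite{OVV,EKM}. If $\chr\kappa(v)\ne2$, Springer's theorem gives $W(F_v)\cong W(\kappa(v))^2$. The unramified subgroup $W_v^0$ is then the kernel of the second residue, and $e_m(W_v^0\cap I^m(F_v))=H^m(\cO_v)$.

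Put $N=n+2$ in (C) and $N=n+3$ in (L). The field $F_v$ is $(N-1)$-local. It has $2$-cohomological dimension $N$, and there is an isomorphism $\inv_v:H^N(F_v)\to\Z/2$. In particular $I^{N+1}(F_v)=0$. For $v\in U$ we have $H^N(\cO_v)=0$. In case (I) the groups $H^m(F_v)$ are finite, and their cup product pairing into $H^N(F_v)$ is perfect. See \cite{DW,K2}.

Let $j:U\to Y$ be the inclusion and $H^i_c(U)=H^i(Y,j_!\Z/2)$. There is an isomorphism $H_c^{N+1}(U)\cong\Z/2$ which induces $\inv_v$ for every $v$, and the pairing
\begin{equation}\label{AV}
H_c^{m+1}(U)\times H^{N-m}(U)\to\Z/2
\end{equation}
is non-degenerate. In case (I) these groups are finite. In that case the statement is the combination of duality for finite Galois modules over $k$ \cite{DW} with Poincar\'e duality over a separable closure of $k$ in (C), or with Gabber's local duality over the strict henselization of $A$ in (L) \cite[Expos\'e XVII]{ILO}; compare \cite{I1,I2}. In case (III) it is Saito's duality \cite{Sa}, in the form proved by Suzuki \cite[Theorem 1.7]{Su}.

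\begin{lemma}\label{graded}
(1) Let $\alpha_v\in H^m(F_v)$ be unramified for almost all $v$. Suppose that $\sum_v\inv_v(\alpha_v\cup\beta)=0$ for all $\beta\in H^{N-m}(U)$. Then there is $\alpha\in H^m(F)$ such that $\alpha-\alpha_v$ is zero in $H^m(F_v)$ for $v\in S$, and unramified for $v\in U$.

(2) For $q\in I^N(F_v)$ we have $\gamma_v(q)=(-1)^{\inv_ve_N(q)}$.
\end{lemma}

\begin{proof}
(1) The localization sequence for $j_!\Z/2$ contains
\[
H^m(F)\to\bigoplus_{v\in S}H^m(F_v)\oplus\bigoplus_{v\in U}H^m(F_v)/H^m(\cO_v)\to H_c^{m+1}(U).
\]
The image of $(\alpha_v)$ in the last group is zero, by the hypothesis and (\ref{AV}).

(2) Since $I^N(F_v)$ has order $2$, we must show that $\gamma_v$ is non-trivial on it. Suppose first that we are in case (I). The character $\gamma_k$ is non-trivial on $I^{n+1}(k)$. In (C), $\gamma_v$ is the composite of a second residue, a transfer from a finite extension of $k$, and $\gamma_k$. The same holds in (L) with two second residues, by Theorem \ref{residue}(2) for the normalization of the closure of $v$. A second residue maps $I^m$ onto $I^{m-1}$. The transfer is onto $I^{n+1}(k)$, because corestriction is onto in the top degree \cite[I.3.3]{Se}. This proves the claim.

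In case (III) with $\chr\kappa(v)=0$, $\gamma_v$ is the Weil index over the local field $\kappa(v)$ of a second residue, so the claim again holds. If $\chr\kappa(v)=2$, choose $v'\in U$. By (1) with $m=N$, some element of $I^N(F)$ is nonzero exactly at $v$ and $v'$. Now apply (\ref{pf}) to it.
\end{proof}

\subsection{Proofs in characteristic not 2}

\begin{proof}[Proof of Theorem \ref{adelic}]
Subtracting a global class preserves the hypothesis. Since $I^{N+1}(F_v)=0$, it suffices to show the following: if all $q_v$ lie in $I^m(F_v)$, with $m\le N$, then some $\alpha\in H^m(F)$ localizes to $\alpha_v=e_m(q_v)$ for every $v$. We can then subtract a lift of $\alpha$ and increase $m$.

Each $\beta\in H^{N-m}(F)$ lifts to some $b\in I^{N-m}(F)$. Lemma \ref{graded}(2) then gives $\sum_v\inv_v(\alpha_v\cup\beta)=0$. Take $S$ so large that $q_v$ is unramified for $v\in U$. For each finite $S'\supset S$, let $\Sigma(S')$ be the set of classes in $H^m(F)$ which are unramified on $U$ and equal $\alpha_v$ for $v\in S'$. It is nonempty by Lemma \ref{graded}(1) for $S'$, and finite because it lies in the image of $H^m(U)$. These sets decrease as $S'$ grows, so they have a common element.
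\end{proof}

\begin{proof}[Proof of Theorem \ref{converse} in case (I)]
For $v\in U$, the pairing $\gamma_v(bq)$ on the finite group $W(F_v)$ is perfect, since it is perfect on the graded pieces by Lemma \ref{graded}(2). The subgroup $W_v^0$ pairs trivially with itself and has order $|W(F_v)|^{1/2}$. Hence it is the dual of $W(F_v)/W_v^0$.

By hypothesis, the character $b\mapsto\prod_{v\in S}\gamma_v(bq_v)^{-1}$ of $W(F)$ factors through the subgroup $W(F)/W(U)$ of $\bigoplus_{v\in U}W(F_v)/W_v^0$. Extend it to the whole direct sum. The extension is given by a family $q_v\in W_v^0$, $v\in U$. Theorem \ref{adelic} applies to the resulting family indexed by all $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse} in case (III)]
Here $N=3$ and the cohomology groups may be infinite, so we argue differently. We claim that for $0\le i\le3$, the restriction to $F$ of each $\beta\in H^i(U)$ lifts to $W(U)\cap I^i(F)$. For $i=0$ use $\langle1\rangle$. For $i=1$ use $\langle1,-a\rangle$, where $a$ represents $\beta$ and so has even valuation on $U$. For $i\geq2$, any lift has its second residue at $v\in U$ in $I^i(\kappa(v))$. This group is zero for $i=3$, and of order $2$ for $i=2$. In the latter case the finitely many nonzero residues can be cancelled by an element of $I^3(F)$. Such an element exists by Lemma \ref{graded}(1) with $m=3$, since a place of $S$ can be used to make the sum of the invariants zero.

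Put $q_v=0$ for $v\in U$. We show by induction on $m\le4$ that there are $q\in W(F)$ and $q_v'\in I^m(F_v)$, almost all zero, such that $q_v-q-q_v'$ is zero for $v\in S$ and unramified for $v\in U$. This is clear for $m=0$. Suppose it holds for some $m\le3$. The hypothesis and (\ref{pf}) give $\prod_v\gamma_v(bq_v')=1$ for $b\in W(U)$. By the claim and Lemma \ref{graded}(2), the classes $e_m(q_v')$ satisfy the hypothesis of Lemma \ref{graded}(1). Adding to $q$ a lift in $I^m(F)$ of the resulting class gives the assertion for $m+1$. For $m=4$ all $q_v'$ vanish, and $q$ is the required element of $W_q(U)$.
\end{proof}

\section{Converse in characteristic 2}\label{s5}

We now assume (II), so that $k=k_0((t_1))\cdots((t_n))$. Let $\psi_k(a)$ be the value of $\psi_0$ on the coefficient of $(t_1\cdots t_n)^{-1}$ in $a$. Define
\[
c_k\Big(\sum_Ja_Jt^J\Big)=\sum_Ja_{2J+(1,\dots,1)}^{1/2}\,t^J .
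\]
Then $c_k$ is additive and nonzero, $c_k(a^2x)=ac_k(x)$, and $\psi_kc_k=\psi_k$.

\subsection{A lemma on additive maps}

Let $(D,\fm_D)$ be a complete noetherian local $k$-algebra with residue field $k$, possibly $k$ itself. For a finitely generated $D$-module $P$, let $P^*$ be the group of $k$-linear maps $f:P\to k$ which kill $\fm_D^eP$ for some $e$. Such an $f$ is determined by the character $\psi_kf$.

Let $P'$ be another such module. Consider a map $\Phi=\ell+\varphi:P\to P'$, where $\ell$ is $D$-linear and $\varphi$ is additive with $\varphi(ap)=a^2\varphi(p)$. For $g\in P'^*$ put $\ell^*g=g\ell$, $\varphi^*g=c_kg\varphi$ and $\Phi^*=\ell^*+\varphi^*$. Then $\Phi^*g\in P^*$ and $\psi_k\circ\Phi^*g=\psi_kg\Phi$.

\begin{lemma}\label{ext}
If $f\in P^*$ and $\psi_kf$ is trivial on $\ker\Phi$, then $f\in\operatorname{im}\Phi^*$.
\end{lemma}

\begin{proof}
We use induction on $n$. First we reduce to $D=k$, by the strong approximation theorem \cite{PP}. It says that, for a finite system of polynomial equations over $D$ and an integer $e$, there is $e'\geq e$ such that every solution modulo $\fm_D^{e'}$ agrees modulo $\fm_D^e$ with an exact solution. After choosing generators of $P$ and a presentation of $P'$, the equation $\Phi(p)=0$ is such a system. Take $e$ with $f(\fm_D^eP)=0$. Then $\Phi(p)\in\fm_D^{e'}P'$ implies $p\in\ker\Phi+\fm_D^eP$. So we may replace $P$ and $P'$ by their quotients modulo $\fm_D^{e'}$, which are finite-dimensional over $k$.

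Let $D=k$. For $n=0$ the lemma is duality for finite abelian groups. Suppose that $n>0$, and write $k=E((t))$.

Next we reduce to the case that $\varphi$ is injective, by induction on $\dim P$. Suppose that the subspace $P_0=\ker\varphi$ is nonzero. Then $f$ vanishes on the subspace $P_0\cap\ker\ell$, so $f=g\ell=\Phi^*g$ on $P_0$ for some $g\in P'^*$. The character $\psi_k(f-\Phi^*g)$ is trivial on $P_0+\ker\Phi=\Phi^{-1}(\ell P_0)$. We may therefore pass to the induced map $P/P_0\to P'/\ell P_0$.

Let $\varphi$ be injective. It is then a linear injection into $P'$, if we let $k$ act on $P'$ through squares. Every linear form for this action is $c_kg$ for some $g\in P'^*$, by a dimension count. Hence $\varphi^*$ is onto. Lifting a basis, we get an additive section $\sigma$ of $\varphi^*$ with $\sigma(af')=a^2\sigma(f')$. For $t$-adic norms we have
\[
\Phi^*\sigma=1+\ell^*\sigma,\qquad\|\ell^*\sigma f'\|\le C\|f'\|^2 .
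\]
By the geometric series, $\operatorname{im}\Phi^*$ contains a $t$-adic neighbourhood of $0$. So there is an $E[[t]]$-lattice $L\subset P$ such that every $f'\in P^*$ with $f'(L)\subset E[[t]]$ lies in $\operatorname{im}\Phi^*$.

Choose a lattice $L'\subset P'$ containing $\ell(L)$ and $\varphi(L)$. Let $\res:k\to E$ be the coefficient of $t^{-1}$, so that $\psi_k=\psi_E\res$. Apply the induction hypothesis, with $D=E[[t]]$, to $\Phi:L\to L'$ and $\res\circ f|_L$. The resulting functional on $L'$ has the form $\res\circ g|_{L'}$ with $g\in P'^*$. Thus $\psi_k(f-\Phi^*g)$ is trivial on $L$. This forces $(f-\Phi^*g)(L)\subset E[[t]]$, and so $f\in\operatorname{im}\Phi^*$.
\end{proof}

\subsection{Explicit formula for Weil index}

Put $D=k$ in (C) and $D=A$ in (L). Let $r_v:F_v\to k$ be the $k$-linear map $\Tr_v\delta_{\eta v}$ in (C), and $\tau\delta_{v\fm}\delta_{\eta v}$ in (L). Put $\rho_v=\psi_kr_v$, $F_S=\prod_{v\in S}F_v$ and $R=\Gamma(U,\cO)$. Since $S\neq\emptyset$, the scheme $U$ is affine; in (L) this follows from the Hartshorne--Lichtenbaum vanishing theorem.

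Let $M$ be a finitely generated projective $R$-module with dual $M^\vee$. Let $L$ be a product of $\cO_v$-lattices in $M\otimes F_S$, and $L^\perp$ its annihilator under $\sum_{v\in S}r_v$. Then $M\cap L$ is the module of sections of a vector bundle $\mathcal M$ on $Y$. It is finitely generated over $D$, and in (L) it is reflexive, hence Cohen--Macaulay. Thus (\ref{dual}) identifies $(M\cap L)^*$ with $H^1(Y,\mathcal M^\vee\otimes\omega_Y)$. As $U$ is affine, this says that $\sum_{v\in S}r_v$ induces an isomorphism
\begin{equation}\label{serre}
(M^\vee\otimes F_S)/(M^\vee+L^\perp)\cong(M\cap L)^*.
\end{equation}

\begin{lemma}\label{cartier}
There is an additive map $c:F\to F$ with $c(a^2x)=ac(x)$ such that $(x,y)\mapsto c(xy)$ is a perfect pairing $R\times R\to R$, where $R$ acts on the two factors through squares. Its continuous extension to $F_v$ satisfies $\rho_vc=\rho_v$.
\end{lemma}

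\begin{proof}
The absolute Frobenius $\Fr$ of $Y$, and that of $\Spec A$, is finite. We construct a morphism of complexes $C:\Fr_*K\to K$ which induces $K\cong\mathcal Hom(\Fr_*\cO,K)$ and is compatible with $c_k$.

In (C), $c_k$ identifies $k$ with $\Hom_k(\Fr_*k,k)$. The trace of Frobenius is then such a morphism, and $\Tr C=c_k\Tr$ by transitivity of traces. In (L), $\Hom_A(\Fr_*A,K)$ is a residual complex on a local ring, so it is isomorphic to $K$. This gives some $C$. By Matlis duality $c_k\tau=\tau Cu$ on $K(\fm)$ for some $u\in A$. It is a unit, because $c_k\tau$ is nonzero on the socle. We replace $C$ by $Cu$.

Let $c$ be the component of $C$ at $\eta$. Then $r_vc=c_kr_v$, whence $\rho_vc=\rho_v$. Since $\omega$ generates $\omega_Y$ on $U$, the isomorphism above restricts to $\Fr_*R\cong\Hom_R(\Fr_*R,R)$.
\end{proof}

Let $[x,y]$ denote the binary form $xX_1^2+X_1X_2+yX_2^2$.

\begin{prop}\label{explicit}
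For $x,y\in F_v$ we have $\gamma_v([x,y])=\rho_v(c(x)c(y))$.
\end{prop}

\begin{proof}
Put $q=[x,y]$, $q_0=[0,0]$, $m_0=(c(y),c(x))$ and $\epsilon=\rho_v(c(x)c(y))$. Since $\rho_v(xX^2)=\rho_v(c(x)X)$, we have
\[
\rho_v(q(m))=\epsilon\,\rho_v(q_0(m+m_0))\qquad(m\in F_v^2).
\]
The two forms have the same polar form. Each step in the definition of $\gamma_v$ either composes the form with a linear functional, or passes to a quotient $L^\perp/L$. We may always take $L$ isotropic for both forms and orthogonal to $m_0$. The displayed relation between the two characters then persists down to the final finite group. Comparing Gauss sums gives $\gamma_v(q)=\epsilon\gamma_v(q_0)$, and $\gamma_v(q_0)=1$ because $q_0$ is hyperbolic.
\end{proof}

\subsection{Self-duality of Kato's sequence}

For a domain $E$ of characteristic $2$, with subring of squares $E^2$, put $T(E)=E\otimes_{E^2}E$. Let $w$ interchange the two factors, and put $T'(E)=T(E)/(1+w)T(E)$. We let $E$ act on both modules by $a\cdot t=a^2t$. Let $\ell:T(E)\to T'(E)$ be the projection, and put
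\[
\varphi(x\otimes y)=x^2y\otimes y\in T'(E),\qquad\Phi=\ell+\varphi.
\]
Then $\ell$ is linear and $\varphi(a\cdot t)=a^2\cdot\varphi(t)$. For a field $E$, Kato \cite[Theorem 1]{K1} proved that the sequence
\begin{equation}\label{kato}
0\to W(E)\xrightarrow{\ \iota\ }T(E)\xrightarrow{\ \Phi\ }T'(E)\xrightarrow{\ \nu\ }W_q(E)\to0
\end{equation}
is exact, where $\iota\langle a\rangle=a^{-1}\otimes a$ and $\nu(x\otimes y)=[x,y]$; see also \cite{DMP}. We write $\nu$ for $\nu\ell$ as well. Since $\langle a\rangle[x,y]\cong[a^{-1}x,ay]$, we have $b\,\nu(t)=\nu(\iota(b)t)$.

\begin{lemma}\label{unram}
If $b\in W(F_v)$ and $\iota(b)\in T(\cO_v)$, then $b$ is unramified.
\end{lemma}

\begin{proof}
Write $\cO_v=\kappa(v)[[\varpi]]$ and $b=b_0+\langle\varpi\rangle b_1$, where $b_0$ and $b_1$ are diagonal with unit entries. The hypothesis gives $(\varpi\otimes\varpi)\iota(b_1)\in\varpi^2T(\cO_v)$. Let $(u_i)$ be a basis of $\kappa(v)$ over $\kappa(v)^2$. Then the $u_i$ and $\varpi u_i$ form a basis of $\cO_v$ over $\cO_v^2$. The coefficient of $u_i\otimes u_j$ in $\iota(b_1)$ equals that of $\varpi u_i\otimes\varpi u_j$ in $(\varpi\otimes\varpi)\iota(b_1)$, so it is divisible by $\varpi^2$. Thus $\iota(b_1)$ maps to zero in $T(\kappa(v))$. By (\ref{kato}) for $\kappa(v)$, the second residue of $b$ is zero. This is equivalent to $b$ being unramified, in any characteristic \cite[Chapter IV, Theorem 3.1]{MH}.
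\end{proof}

Put $\theta(x\otimes y)=c(x)c(y)$. By Lemma \ref{cartier}, the bilinear form $\theta(st)$ identifies the projective $R$-module $T(R)$ with its dual. It identifies the dual of the projective module $T'(R)$ with the invariants $T(R)^w$. As Frobenius is finite, $T(R)\otimes_RF_v=T(F_v)$. Put $\{s,t\}_v=\rho_v(\theta(st))$. Proposition \ref{explicit} gives
\begin{equation}\label{pair}
\gamma_v(b\,\nu(s))=\{s,\iota(b)\}_v\qquad(b\in W(F_v),\ s\in T(F_v)).
\end{equation}

\begin{lemma}\label{transpose}
For each $s\in T(F_v)^w$ there is $s'\in T(F_v)$ with $\nu(s')=0$ and $\{s,\Phi t\}_v=\{s',t\}_v$ for all $t\in T(F_v)$.
\end{lemma}

\begin{proof}
The group $T(F_v)^w$ is generated by the elements $(1+w)s_0$ and $u\otimes u$. If $s=(1+w)s_0$, then $\{s,\varphi t\}_v=1$ because $x^2y\otimes y=xy\otimes xy$ is $w$-invariant. We take $s'=s$. If $s=u\otimes u$, then
\[
\{s,\varphi(x\otimes y)\}_v=\rho_v\big(x\,c(uy)^2\big)=\rho_v\big(c(x)c(uy)\big)=\{1\otimes u,x\otimes y\}_v .
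\]
We take $s'=u\otimes u+1\otimes u$. It represents $\Phi(1\otimes u)$, so it is killed by $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse} in case (II)]
Choose $\alpha=(\alpha_v)\in\prod_{v\in S}T(F_v)$ with $\nu(\alpha_v)=q_v$, and put $\{\ ,\ \}=\prod_{v\in S}\{\ ,\ \}_v$. By Hensel's lemma, $[\varpi^2x,y]$ is hyperbolic for $x,y\in\cO_v$ and a uniformizer $\varpi$. Hence there is a lattice $L\subset\prod_{v\in S}T(F_v)$ so large that $\nu(L^\perp)=0$. Choose a lattice $L'\subset\prod_{v\in S}T'(F_v)$ containing $\ell(L)$ and $\varphi(L)$. Put
\[
P=T(R)\cap L,\qquad P'=T'(R)\cap L'.
\]
These are finitely generated $D$-modules, and $\Phi:P\to P'$ is a map of the kind considered in Lemma \ref{ext}.

Let $t\in P$ with $\Phi t=0$. By (\ref{kato}) and Lemma \ref{unram}, $t=\iota(b)$ for some $b\in W(U)$. So $\{\alpha,t\}=1$, by (\ref{pair}) and the hypothesis. Now apply Lemma \ref{ext}, and then (\ref{serre}) for $M=T'(R)$. We obtain $s\in\prod_{v\in S}T(F_v)^w$ with
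\[
\{\alpha,t\}=\{s,\Phi t\}\qquad\text{for all }t\in P.
\]
Take $s'$ as in Lemma \ref{transpose}. Then $\alpha-s'$ is orthogonal to $P$. By (\ref{serre}) for $M=T(R)$, we have $\alpha-s'\in t_0+L^\perp$ for some $t_0\in T(R)$.

The class $\nu(t_0)$ is a sum of forms $[x,y]$ with $x,y\in R$, so it lies in $W_q(U)$. Since $\nu$ kills $s'$ and $L^\perp$, its localization at $v\in S$ is $q_v$.
\end{proof}

\subsection{An example}

The finite set $S$ in Theorem \ref{converse} cannot be dispensed with.

\begin{prop}\label{counter}
Let $Y$ be an elliptic curve over $k=\mathbb F_2((t))$ and $\omega$ an invariant differential. There is a family of unramified classes $q_v\in W_q(F_v)$ which satisfies $\prod_v\gamma_v(bq_v)=1$ for all $b\in W(F)$, but does not come from $W_q(F)$.
\end{prop}

\begin{proof}
Let $n_v$ be the norm form of the quaternion division algebra over the local field $\kappa(v)$, extended to $F_v=\kappa(v)((\varpi))$. If $\operatorname{ord}_va$ is even, then $\langle a\rangle n_v$ is unramified. If it is odd, the boundary of $\langle a\rangle n_v$ is a scalar multiple of the norm form over $\kappa(v)$. Hence $\gamma_v(\langle a\rangle n_v)=(-1)^{\operatorname{ord}_va}$.

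For a homomorphism $\chi:\operatorname{Pic}Y\to\{\pm1\}$, put $q_v=n_v$ if $\chi(v)=-1$, and $q_v=0$ otherwise. Then
\[
\prod_v\gamma_v(\langle a\rangle q_v)=\chi(\operatorname{div}a)=1\qquad(a\in F^\times),
\]
and the forms $\langle a\rangle$ generate $W(F)$. Different $\chi$ give different families.

It remains to count. Let $Y_m\subset Y(k)$, $m\ge1$, be the usual filtration of the formal group. Multiplication by $2$ is inseparable, so $2Y_m\subset Y_{2m}$ and $|Y_m/2Y_m|\ge2^m$. Each $Y_m$ has finite index in $Y(k)$, and $Y(k)[2]$ is finite. It follows that the compact group $Y(k)/2Y(k)$ is infinite, so it has the cardinality $\mathfrak c$ of the continuum. As $\operatorname{Pic}Y\cong\Z\oplus Y(k)$, there are $2^{\mathfrak c}$ choices of $\chi$. But $W_q(F)$ has at most $\mathfrak c$ elements.
\end{proof}

\begin{thebibliography}{GHKS}

\bibitem[AJ]{AJ} R. Aravire, B. Jacob, Quadratic forms over rational function fields in characteristic 2, Pacific J. Math. 228 (2006).

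\bibitem[BW]{BW} P. Balmer, C. Walter, A Gersten--Witt spectral sequence for regular schemes, Ann. Sci. \'Ec. Norm. Sup. 35 (2002).

\bibitem[B]{B} A. Beilinson, Residues and adeles, Funct. Anal. Appl. 14 (1980).

\bibitem[C]{C} B. Conrad, Grothendieck duality and base change, Lecture Notes in Math. 1750, Springer, 2000.

\bibitem[DD]{DD} N. Daans, P. Dittmann, Universally defining subrings in function fields, arXiv:2404.02749.

\bibitem[DW]{DW} C. Deninger, K. Wingberg, Artin--Verdier duality for $n$-dimensional local fields involving higher algebraic $K$-sheaves, J. Pure Appl. Algebra 43 (1986).

\bibitem[DMP]{DMP} E. Dotto, K. Moi, I. Patchkoria, On the geometric fixed points of real topological cyclic homology, J. London Math. Soc. 109 (2024).

\bibitem[EKM]{EKM} R. Elman, N. Karpenko, A. Merkurjev, The algebraic and geometric theory of quadratic forms, AMS Colloq. Publ. 56, 2008.

\bibitem[GHKS]{GHKS} W.-D. Geyer, G. Harder, M. Knebusch, W. Scharlau, Ein Residuensatz f\"ur symmetrische Bilinearformen, Invent. Math. 11 (1970).

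\bibitem[G]{G} S. Gille, A graded Gersten--Witt complex for schemes with a dualizing complex and the Chow group, J. Pure Appl. Algebra 208 (2007).

\bibitem[HSS]{HSS} D. Harari, C. Scheiderer, T. Szamuely, Weak approximation for tori over $p$-adic function fields, arXiv:1307.4783.

\bibitem[H]{H} R. Hartshorne, Residues and duality, Lecture Notes in Math. 20, Springer, 1966.

\bibitem[ILO]{ILO} L. Illusie, Y. Laszlo, F. Orgogozo (eds.), Travaux de Gabber sur l'uniformisation locale et la cohomologie \'etale des sch\'emas quasi-excellents, Ast\'erisque 363--364 (2014).

\bibitem[I1]{I1} D. Izquierdo, Th\'eor\`emes de dualit\'e pour les corps de fonctions sur des corps locaux sup\'erieurs, Math. Z. 284 (2016).

\bibitem[I2]{I2} D. Izquierdo, Dualit\'e et principe local-global pour les anneaux locaux hens\'eliens de dimension 2, with an appendix by J. Riou, Algebr. Geom. 6 (2019).

\bibitem[JX]{JX} F. Jin, H. Xie, A Gersten complex on real schemes, arXiv:2007.04625.

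\bibitem[K1]{K1} K. Kato, Symmetric bilinear forms, quadratic forms and Milnor $K$-theory in characteristic two, Invent. Math. 66 (1982).

\bibitem[K2]{K2} K. Kato, Galois cohomology of complete discrete valuation fields, in Lecture Notes in Math. 967, Springer, 1982.

\bibitem[KS]{KS} M. Knebusch, W. Scharlau, Quadratische Formen und quadratische Reziprozit\"atsgesetze \"uber algebraischen Zahlk\"orpern, Math. Z. 121 (1971).

\bibitem[LZ]{LZ} D. Liu, Y. Zhu, LCA(2), Weil index, and product formula, arXiv:1708.09205.

\bibitem[MH]{MH} J. Milnor, D. Husemoller, Symmetric bilinear forms, Springer, 1973.

\bibitem[Mo]{Mo} M. Morrow, An explicit approach to residues on and dualizing sheaves of arithmetic surfaces, New York J. Math. 16 (2010).

\bibitem[OVV]{OVV} D. Orlov, A. Vishik, V. Voevodsky, An exact sequence for $K_*^M/2$ with applications to quadratic forms, Ann. of Math. 165 (2007).

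\bibitem[Pa]{Pa} W. Pardon, A ``Gersten conjecture'' for Witt groups, in Lecture Notes in Math. 967, Springer, 1982.

\bibitem[P]{P} A. Parshin, On the arithmetic of two-dimensional schemes I. Distributions and residues, Izv. Akad. Nauk SSSR Ser. Mat. 40 (1976).

\bibitem[PP]{PP} G. Pfister, D. Popescu, Die strenge Approximationseigenschaft lokaler Ringe, Invent. Math. 30 (1975).

\bibitem[QSS]{QSS} H.-G. Quebbemann, W. Scharlau, M. Schulte, Quadratic and Hermitian forms in additive and abelian categories, J. Algebra 59 (1979).

\bibitem[Sa]{Sa} S. Saito, Arithmetic on two dimensional local rings, Invent. Math. 85 (1986).

\bibitem[Se]{Se} J.-P. Serre, Galois cohomology, Springer, 1997.

\bibitem[Su]{Su} T. Suzuki, Class field theory, Hasse principles and Picard--Brauer duality for two-dimensional local rings, arXiv:2210.01396.

\bibitem[W]{W} A. Weil, Sur certains groupes d'op\'erateurs unitaires, Acta Math. 111 (1964).

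\end{thebibliography}

\end{document}
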